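# Global TMI: Near-optimal thermodynamic inference from any local minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermodynamic manifold inference (TMI) fits $N$ distributions on $d$ states by Gibbs-Boltzmann distributions that share $K$ learned extensive variables. The fit is non-convex, and the original method seeks a local minimum of unknown quality. Here we give global guarantees. With a quadratic penalty, a reference energy and $M$ further extensive variables, *every* local minimum is within $O(K\log^{3/2}N/(\eta\sqrt M))$ of the best $K$-variable fit. The number $\eta$ is the smallest ratio of a probability to its mean over the data set. The bound is independent of $d$, assumes no generative model, and places no limit on the energies. It is attainable in polynomial time. For data of bounded contrast, we also give an approximation scheme that uses exactly $K$ variables. For general data, we show that this task is NP-hard for every $K\ge2$.

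---

**Introduction:** Images, word counts and species abundances can all be recorded as collections of probability distributions $x^{(\alpha)}$, $\alpha\in[1,N]$, on states $a\in[1,d]$. Dixit [1] proposed to describe such a collection as one physical system placed in $N$ different baths:

$$q^{(\alpha)}_a=\frac1{Z^{(\alpha)}}\exp\left(-\lambda^{(\alpha)}\cdot Y_a\right),\qquad \lambda^{(\alpha)},Y_a\in\mathbb R^K. \tag{1}$$

This method, TMI, learns the intensive variables $\lambda$ and the extensive variables $Y$ by lowering the Kullback-Leibler divergence

$$C=\frac1N\sum_{\alpha,a}x^{(\alpha)}_a\log\frac{x^{(\alpha)}_a}{q^{(\alpha)}_a}. \tag{2}$$

The same model is known as multinomial exponential family PCA [2] and as a low-rank softmax [3]. We write $C_K$ for the infimum of $C$ over all real $\lambda$ and $Y$. Ref. [1] observes that $C$ is convex in each set of variables separately, but does not bound the distance from $C_K$.

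Earlier guarantees for such problems are of two kinds. The first uses convex relaxation [4] or adds factors greedily [5,6]. The greedy rank bounds scale with a smoothness constant or a condition number, and for Eq. 2 these are not bounded independently of $d$. The second shows that a factorized cost has no bad local minima [7–9]. It requires restricted strong convexity, which Eq. 2 lacks.

The closest result is by Choi, Wang and Huang [10], who study Eq. 1 with a quadratic penalty and $N=d$. They assume that the data come exactly from a model of fixed rank with bounded exponents. They show that training with order $\sqrt d$ variables removes seven eighths of the error of the uniform distribution.

We ask whether one can come arbitrarily close to $C_K$ for data that follow no model, with a number of variables that does not grow with $d$. We obtain three answers. First, with extra variables, every local minimum of a penalized cost does so. In the setting of [10], a constant number of variables replaces $\sqrt d$. Second, when the contrast of the data is bounded, no extra variables are needed. Third, with neither extra variables nor bounded contrast, the problem is NP-hard. We know of no earlier approximation scheme or hardness of approximation result for Eq. 2.

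**Fits are compared through their log-ratios:** Let $\bar x=N^{-1}\sum_\alpha x^{(\alpha)}$, and assume $\bar x_a>0$ for every state. Define

$$r_{\alpha a}=\frac{x^{(\alpha)}_a}{\bar x_a},\qquad \eta=\min r_{\alpha a},\qquad \kappa=\max r_{\alpha a},\qquad h=\max(1,\log\kappa). \tag{3}$$

We call $\eta$ and $\kappa$ the lower and upper contrast. We always have $\kappa\le N$. The positivity assumed in [1] is the statement $\eta>0$. Mixing a fraction $\eta_0$ of $\bar x$ into each distribution, as a pseudocount, ensures $\eta\ge\eta_0$.

Brackets $\langle\cdot\rangle$ denote an average over a uniform $\alpha$ and an independent $a\sim\bar x$. Row and column averages use the same weights. Every row and every column of $r$ averages to one.

For a real $N\times d$ matrix $\theta$, let

$$L(\theta)=\langle\ell(r,\theta)\rangle,\qquad \ell(r,\theta)=r\log r-r\theta-r+e^\theta\ \ge0. \tag{4}$$

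We use two properties of $L$.

* The normalized distributions $q^{(\alpha)}_a\propto\bar x_ae^{\theta_{\alpha a}}$ have $C\le L(\theta)$, because $\log Z\le Z-1$. Equality holds when $\theta=\log(q/\bar x)$.
* The average of $\ell(r,0)$ along any row or column equals that of $r\log r$, so it is at most $h$.

Write $\theta_{\alpha a}=\sum_k\sigma_kf_{k\alpha}g_{ka}$ for the singular value decomposition, with the $f_k$ and the $g_k$ orthonormal under $\langle\cdot\rangle$. The weighted trace norm [11] is $\|\theta\|_*=\sum_k\sigma_k$.

**Every local minimum is nearly global:** We fit $M$ extensive variables and one reference energy $E_a$, which is an extensive variable whose intensive partner is fixed at one:

$$q^{(\alpha)}_a\propto\exp\left(-E_a-\lambda^{(\alpha)}\cdot Y_a\right),\qquad F=C+\frac\beta2\left(\langle|\lambda|^2\rangle+\langle|Y|^2\rangle\right). \tag{5}$$

Here $\lambda^{(\alpha)},Y_a\in\mathbb R^M$. The fit is an instance of Eq. 1 with $M+1$ variables, so the metric and the out-of-sample extension of [1] still apply. A *stable point* of $F$ is one with zero gradient and positive semidefinite Hessian. Every local minimum is stable.

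**Theorem 1.** *Let the data be arbitrary, with zeros allowed, and set $\beta=2\sqrt{h/M}$. At every stable point of $F$, and for every real matrix $\theta$,*

$$C\le L(\theta)+4\|\theta\|_*\sqrt{h/M}. \tag{6}$$

The proof tests the Hessian along a competing solution placed in different latent directions. This device is used in [12] for linear objectives and in [10] for the softmax, where the penalty is also used to absorb a curvature term. We remove the dimension from that term by controlling the mean fitted distribution.

*Proof.* Shift the exponents in Eq. 5 by $tz_{\alpha a}$. The first derivative of $C$ at $t=0$ is

$$G(z)=\frac1N\sum_{\alpha,a}\left(q^{(\alpha)}_a-x^{(\alpha)}_a\right)z_{\alpha a}.$$

The second derivative is an average of variances, and is at most $N^{-1}\sum_{\alpha,a} q^{(\alpha)}_az_{\alpha a}^2$.

Stationarity in $E_a$ gives

$$\frac1N\sum_\alpha q^{(\alpha)}_a=\bar x_a. \tag{7}$$

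Hence $G$ vanishes on functions of $a$ alone. Stationarity under rescaling all the $\lambda$s, and separately all the $Y$s, gives

$$G(-\lambda\cdot Y)=-\beta S,\qquad S=\langle|\lambda|^2\rangle=\langle|Y|^2\rangle. \tag{8}$$

For numbers $f_\alpha,g_a$ and a unit vector $e\in\mathbb R^M$, perturb $\lambda^{(\alpha)}\to\lambda^{(\alpha)}+tf_\alpha e$ and $Y_a\to Y_a-tg_ae$. The exponent changes by

$$t\,e\cdot\left(g_a\lambda^{(\alpha)}-f_\alpha Y_a\right)+t^2f_\alpha g_a.$$

The second derivative of $F$ is nonnegative. Averaging it over the $M$ coordinate vectors $e$ gives

$$0\le2G(fg)+\beta\langle f^2+g^2\rangle+\frac2{MN}\sum_{\alpha,a}q^{(\alpha)}_a\left(g_a^2|\lambda^{(\alpha)}|^2+f_\alpha^2|Y_a|^2\right). \tag{9}$$

Now let $u_\alpha,v_a$ be vectors of any common dimension, with $|u_\alpha|^2,|v_a|^2\le R$ and $\langle|u|^2\rangle,\langle|v|^2\rangle\le T$. Apply Eq. 9 to each pair of corresponding components and sum. By Eqs. 7 and 8, the last terms add up to at most $4RS/M$. Therefore

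$$-G(u\cdot v)\le\beta T+\frac{2RS}M.$$

Let $C'$ be the cost of the distributions proportional to $\bar x_ae^{u_\alpha\cdot v_a}$. The cost is convex in the exponents, so $C'\ge C+G(u\cdot v)+\beta S$. It follows that

$$C\le C'+\beta T-\left(\beta-\frac{2R}M\right)S. \tag{10}$$

We choose $R=\beta M/2$, which cancels the last term.

It remains to construct $u$ and $v$. The singular value decomposition gives $\theta=u\cdot v$ with $\langle|u|^2\rangle=\langle|v|^2\rangle=T=\|\theta\|_*$. Replace by zero every vector whose squared length exceeds $R$. By Markov's inequality, this affects rows of total weight at most $T/R$, and likewise columns. Each affected row or column now has average loss at most $h$. Thus $C'\le L(\theta)+2hT/R$, and

$$C\le L(\theta)+T\left(\beta+\frac{4h}{\beta M}\right).$$

The stated $\beta$ gives Eq. 6. ∎

The penalty does not depend on the competitor $\theta$. The factor $M^{-1/2}$ in Eq. 6 is optimal up to a constant, even for global minimizers of $C$ (Appendix A1). A point satisfying Eq. 6 up to an additive $\varepsilon$ can be found in time polynomial in $N,d,M$ and $1/\varepsilon$ (Appendix A2).

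**The best fit need not have bounded energies:** For a $K$-variable fit, $\theta=\log(q/\bar x)$ has rank at most $K+2$. Hence $\|\theta\|_*^2\le(K+2)\langle\theta^2\rangle$, and $M\ge16(K+2)h\langle\theta^2\rangle/\varepsilon^2$ variables match that fit to within $\varepsilon$. However, the definition of $C_K$ allows $\theta$ to be arbitrarily large. The next theorem needs no information about its size.

**Theorem 2.** *Let $\beta=2\sqrt{h/M}$. If $\eta>0$, every stable point of $F$ satisfies, for all $K$ at once,*

$$C\le C_K+\frac{16\,(K+2)\,h^{3/2}}{\eta\sqrt M}. \tag{11}$$

*For arbitrary data, including $\eta=0$, and $0<\varepsilon<1$, every stable point satisfies $C\le C_K+\varepsilon$ once $M\ge(2\kappa/\varepsilon)^{O(K)}$.*

*Proof.* Take any $K$-variable fit and its log-ratio $\theta$. Whenever a row or column has average loss above $h$, set it to zero. This lowers $L$ and does not raise the rank. A zero row or column is never selected again, so the process ends. At that point every row and column has average loss at most $h$.

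With $t=\theta-\log r$, we have $\ell=r(e^t-1-t)\ge r(|t|-1)$. Also $r|\log r|\le r\log r+2/e$. Together these give

$$\eta|\theta|\le r|\theta|\le\ell+r+r\log r+2/e. \tag{12}$$

So every row and column average of $|\theta|$ is at most $V=4h/\eta$. By the Cauchy-Schwarz inequality (Schur's test),

$$|\langle f_\alpha\theta_{\alpha a}g_a\rangle|^2\le\langle|\theta|f^2\rangle\langle|\theta|g^2\rangle\le V^2\langle f^2\rangle\langle g^2\rangle.$$

All singular values are therefore at most $V$, and $\|\theta\|_*\le(K+2)V$. Apply Theorem 1 and take the infimum over fits to obtain Eq. 11. The second statement is proved in Appendix A3. ∎

For positive data, then, $O(K^2\log^3N/(\eta^2\varepsilon^2))$ variables suffice, however many states there are.

The objective of [10] has no reference energy and penalizes all states equally. Appendix A4 treats that objective directly. If the data come from Eq. 1 with exponents bounded by $B$, then for a suitable penalty every stable point has $C\le\varepsilon$ once $M$ exceeds a number depending only on $K$, $B$ and $\varepsilon$. This removes the $\sqrt d$ requirement for stable points. Ref. [10] also controls a whole window of noisy gradient iterates, which we do not study.

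**Bounded contrast permits a global fit with exactly $K$ variables:** For visualization and for computing geodesics, $K$ is fixed in advance. The original TMI problem, with no penalty and no reference energy, has the following approximation scheme.

**Theorem 3.** *Given positive data, $K\ge1$ and $0<\varepsilon<1$, a randomized algorithm returns a model of the form of Eq. 1 with $K$ variables. With probability at least $2/3$, its cost is at most $C_K+\varepsilon$. The number of arithmetic operations is*

$$\exp\left[\left(\frac{2\kappa}{\eta\varepsilon}\right)^{O(K)}\right]Nd^2. \tag{13}$$

The proof is in Appendix A5. We first show that a bounded number of distinct baths suffices. We then bound the energies without adding a variable, even when some states are extremely rare. Finally we try every assignment of a small sample of distributions to baths, following the exhaustive sampling method of [13].

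**Global TMI is NP-hard in general:** Weighted low-rank approximation is known to be hard when the weights can be chosen freely [14]. In Eq. 2 the weights and the targets are the same numbers, so a separate argument is needed.

**Theorem 4.** *For every $K\ge2$ there is $\varepsilon_K>0$ such that, for every $0<\delta<\varepsilon_K$, it is NP-hard to distinguish $C_K\le\delta$ from $C_K\ge\varepsilon_K$. This holds even for positive data with $\eta\ge(1+\log d)^{-2}$.*

The proof is in Appendix A6. Unless P = NP, no polynomial-time method using $K$ variables can guarantee $C\le cC_K+\varepsilon_K/2$, for any constant $c$. Also, $\kappa$ in Eq. 13 cannot be replaced by $h$ unless NP has randomized quasi-polynomial algorithms. On the same data, Theorem 2 reaches $C_K+\varepsilon$ with polylogarithmically many variables.

**Discussion:** The best $K$-variable Gibbs-Boltzmann description of positive data is hard to find in general. Its accuracy can be matched in polynomial time in either of two ways. One can add variables, and then any local minimum of Eq. 5 will do. Alternatively, if the contrast is bounded, one can keep $K$ fixed.

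These are worst-case, additive guarantees, and we report no numerical tests. The constants are large, and the algorithm of Theorem 3 is not meant for practical use. Theorems 1 and 2 require stability under joint changes of $\lambda$ and $Y$, which alternating minimization alone does not ensure.

Several questions remain open. We do not know whether the $K^2$ variables required by Eq. 11 can be reduced to $O(K)$, or whether a number polynomial in $K$ suffices for data with zeros. Theorem 4 does not cover $K=1$, and it does not say how many extra variables are necessary.

## A1. The rate in Theorem 1 is optimal

Let $N=n=200(M+1)$. Take states $(i,s)$ with $i\in[1,n]$ and $s=\pm1$. For an $n\times n$ sign matrix $H$, set

$$x^{(\alpha)}_{(i,s)}=\frac{2+sH_{\alpha i}}{4n}.$$

Then $1/3\le r\le3$. The matrix $\theta=\log r$ has $L(\theta)=0$ and $\|\theta\|_*\le\sqrt n\log3\le16\sqrt{M+1}$.

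For any model in Eq. 5, the matrix of log-odds $\log(q^{(\alpha)}_{(i,+)}/q^{(\alpha)}_{(i,-)})$ has rank at most $M+1$. By continuity of $C$, we may assume it has no zero entry. Warren's theorem [15] says that $m$ polynomials of degree at most $D$ in $p\le m$ variables have at most $(4eDm/p)^p$ strict sign patterns. With $m=n^2$, $D=2$ and $p=2n(M+1)$, there are at most $(800e)^{n^2/100}<e^{n^2/8}$ patterns.

By Hoeffding's inequality, a random $H$ agrees with a given pattern on at least three quarters of the entries with probability at most $e^{-n^2/8}$. So some $H$ differs from every pattern on at least a quarter of the entries.

At each such entry, the conditional law of $s$ has divergence at least $\frac34\log\frac32+\frac14\log\frac12>0.13$. The chain rule gives $C>0.03$ for every model. Thus the coefficient of $\|\theta\|_*$ in Eq. 6 must be at least a constant times $M^{-1/2}$.

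## A2. Finding a nearly stable point

Write $E_a=-\log\bar x_a-b_a$, and fix $0<\delta\le1/\sqrt{8h}$. Modify $F$ by giving $|Y_a|^2$ the weight $\bar x_a+\delta$ and adding the term $\delta^4|b|^2/2$. Start from $\lambda=Y=b=0$, where $F\le h$.

On the set $F\le h$, all parameters are bounded by a polynomial in $N,d,M$ and $1/\delta$. Within unit distance of this set, so are the second and third derivatives of $F$. If the gradient has norm above $\xi$, take a short gradient step. Otherwise, if the Hessian has an eigenvalue below $-\xi$, take a short step along its eigenvector, with the downhill sign. Either step lowers $F$ by an inverse polynomial amount. Since $F\ge0$, polynomially many steps reach a point that is stable up to $\xi$.

Take $\xi\le\delta/2$. Since $\delta^4|b|\le\sqrt{2h}\,\delta^2\le\delta/2$, approximate stationarity in $b$ gives

$$\frac1N\sum_\alpha q^{(\alpha)}_a\le\bar x_a+\delta,\qquad G(b)\le\xi|b|.$$

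These replace the two uses of Eq. 7, in the curvature bound and in the convexity inequality respectively. Eq. 8, with the new weights, holds up to $\xi$ times a polynomial. The summed Eq. 9 holds up to $\xi(N+d)R$. The new weights increase $T$ in Eq. 10 by at most $d\delta R$.

Eq. 6 therefore holds with an extra error of $\beta d\delta R+\xi\,\mathrm{poly}(N,d,M,1/\delta)$. Choosing first $\delta$ and then $\xi$ inverse polynomially small makes this at most $\varepsilon$.

## A3. Data with zeros

Assume $\varepsilon\le1/4$, and let $\theta$ be the log-ratio of any $K$-variable fit. Clip its entries to $[\log\varepsilon,\log\kappa]$. Clipping from above does not raise $\ell$, because $r\le\kappa$. Clipping from below raises $\ell$ by at most $\varepsilon$. On this interval, $|\partial\ell/\partial\theta|\le\kappa$.

The clipped rows are obtained by applying one nondecreasing function to members of a vector space of dimension at most $K+2$. They therefore have pseudo-dimension at most $K+2$. Haussler [16] proved that a class of $[0,1]$-valued functions of pseudo-dimension $D$ has no $\delta$-separated subset larger than $e(D+1)(2e/\delta)^D$, in the $L_1$ norm of any probability measure. Hence every clipped row is within $\varepsilon/\kappa$, in $L_1(\bar x)$, of one of

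$$m\le e(K+3)\left(\frac{2e\kappa\log(\kappa/\varepsilon)}\varepsilon\right)^{K+2}$$

representative rows.

Replace each row by its representative. This raises $L$ by at most another $\varepsilon$. The new matrix has rank at most $m$, and so trace norm at most $\sqrt m\log(\kappa/\varepsilon)$. Theorem 1 gives $C\le C_K+3\varepsilon$ when $M\ge16hm\log^2(\kappa/\varepsilon)/\varepsilon^2$. Rescaling $\varepsilon$ completes the proof of Theorem 2.

The same argument covers a $K$-component nonnegative matrix factorization, since then $q/\bar x$ has rank at most $K$ and the logarithm is monotone. With this many variables, every stable point is also within $3\varepsilon$ of the globally optimal such factorization, or better.

## A4. Removing the reference energy

Set $E=0$ in Eq. 5. In this appendix, replace $\bar x$ by the uniform distribution in the penalty, in $\langle\cdot\rangle$ and in the definition of $C'$. Let $\kappa_0=d\max x^{(\alpha)}_a$, $z_{\alpha a}=-\lambda^{(\alpha)}\cdot Y_a$ and $s_{\alpha a}=d\,q^{(\alpha)}_a$. Stationarity reads

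$$\beta\lambda^{(\alpha)}=\sum_a\left(q^{(\alpha)}_a-x^{(\alpha)}_a\right)Y_a,\qquad\beta Y_a=\frac1N\sum_\alpha\left(s_{\alpha a}-d\,x^{(\alpha)}_a\right)\lambda^{(\alpha)}.$$

Take the inner product of the first equation with $\lambda^{(\alpha)}$. Nonnegativity of the divergence gives

$$\beta|\lambda^{(\alpha)}|^2=\sum_a\left(x^{(\alpha)}_a-q^{(\alpha)}_a\right)\log s_{\alpha a}\le\log\kappa_0.$$

Summing the second equation over $a$ gives $\sum_aY_a=0$. Jensen's inequality then gives $Z^{(\alpha)}\ge d$, so $z\ge\log s$ and $sz\ge s\log s\ge s-1$. The inner product of the second equation with $Y_a$ now yields

$$\frac1N\sum_\alpha s_{\alpha a}\le1+\kappa_0|Y_a|\sqrt{\frac{\log\kappa_0}\beta}-\beta|Y_a|^2\le\Gamma,\qquad\Gamma=1+\frac{\kappa_0^2\log\kappa_0}{4\beta^2}.$$

This replaces Eq. 7 in the curvature bound. The convexity step no longer needs Eq. 7. So Eq. 10 holds with $(1+\Gamma)R/M$ in place of $2R/M$.

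A matrix of rank $K$ with entries bounded by $B$ factors as $u_\alpha\cdot v_a$ with $|u_\alpha|^2,|v_a|^2\le B\sqrt K$ [17]. Take $R=T=B\sqrt K$ and $\beta=\varepsilon/R$, and suppose

$$M\ge\frac{KB^2}\varepsilon\left(2+\frac{KB^2\kappa_0^2\log\kappa_0}{4\varepsilon^2}\right).$$

Then the cost at any stable point exceeds that of the best $K$-variable model with exponents bounded by $B$ by at most $\varepsilon$. If such a model generates the data, then $\kappa_0\le e^{2B}$ and $C\le\varepsilon$.

## A5. Proof of Theorem 3

We assume $\varepsilon\le1/4$ and obtain error $O(\varepsilon)$ with an absolute constant. Rescaling $\varepsilon$ then gives the theorem.

The choice $q^{(\alpha)}=\bar x$ is a one-variable fit of cost at most $h$. So there is a $K$-variable fit of cost at most $\min(h,C_K+\varepsilon)$. By Eq. 12, its log-ratio satisfies $\langle|\theta|\rangle\le V=4h/\eta$. Write $\|\theta_\alpha\|=\sum_a\bar x_a|\theta_{\alpha a}|$.

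*Few baths suffice.* Let $\rho=\kappa V^2/\varepsilon$. At most a fraction $V/\rho$ of the rows have norm above $\rho$. Replace these by a row of norm at most $V$. Each then costs at most $h+\kappa V\le2\kappa V$, so $C$ rises by at most $2\varepsilon$.

All rows now lie in a ball of radius $\rho$ in a space of dimension at most $K+2$. By volume comparison, a maximal $(\varepsilon/\kappa)$-separated set of rows has size

$$m\le(1+2\kappa\rho/\varepsilon)^{K+2}.$$

Replacing each row by its nearest member costs at most $\varepsilon$. We obtain distributions $q^1,\dots,q^m$ from the same $K$-variable family, and labels $j(\alpha)$.

Let $\pi_j$ be the fraction of rows with label $j$, and let $w_{ja}=N^{-1}\sum_{\alpha:j(\alpha)=j}r_{\alpha a}$. In terms of $z_{ja}=\theta_{ja}+\log\bar x_a$,

$$L=\text{const}+\sum_{j,a}\left(\pi_je^{z_{ja}}-\bar x_aw_{ja}z_{ja}\right).$$

Initially $z_{ja}=\log q^j_a\le0$, and the columns $z_a\in\mathbb R^m$ lie in an affine space of dimension at most $K$.

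*Bounded energies suffice.* Let $\bar z_a=m^{-1}\sum_jz_{ja}$ and $H=\rho+\log d$. The entropy of $\bar x$ is at most $\log d$, so $\sum_a\bar x_a|\bar z_a|\le H$. With $\tau=\varepsilon/H$, replace $z_{ja}$ by $z_{ja}+\tau\bar z_a$. This applies one linear map to all columns, so it does not raise their affine dimension. It lowers the exponential terms of $L$ and raises the linear terms by at most $\varepsilon$.

Every new column lies in the convex cone

$$\max_jz_j\le-\sigma\|z\|_\infty,\qquad\sigma=\frac\tau{2m}.$$

Indeed, its largest entry is at most $-\tau|\bar z_a|$, and its norm is at most $2m|\bar z_a|$. In particular, some new column $z_b$ has norm at most $2mH$.

Set $B=(2mH+\log(d/\varepsilon))/\sigma$. Move each column of norm above $B$ along the segment towards $z_b$ until its norm equals $B$. Its entries were all below $-2mH$, so they increase, and the linear terms of $L$ do not rise. The column stays in the cone, so its new entries are at most $\log(\varepsilon/d)$. The exponential terms therefore rise by at most $\varepsilon$ in total.

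*A finite grid suffices.* The columns now lie in $[-B,0]^m$ and still have affine dimension at most $K$. Choose among them a simplex of maximal volume in their affine hull. By Cramer's rule, every column has barycentric coordinates in $[-1,1]$. Hence

$$z_{ja}=-f_j-\lambda^j\cdot Y_a,\qquad|f_j|,\ \|\lambda^j\|_\infty\le B,\qquad\|Y_a\|_\infty\le1.$$

Round all parameters towards zero on a grid of spacing $\varepsilon/(3KB)$. Each $z_{ja}$ changes by at most $\varepsilon$.

Call the resulting log-ratio $\theta^*$. It satisfies $L\le C_K+O(\varepsilon)$, and $\sum_ae^{z_{ja}}\le2$ for each $j$. In each row, its negative part has norm at most $\rho+2\varepsilon$ and its positive part has norm at most 2. Thus $\|\theta^*_j\|\le2\rho$.

Round each $\pi_j$ up to a multiple $\hat\pi_j$ of $\varepsilon/m$. Using $\hat\pi$ gives an upper bound on $L$ at every point, which exceeds $L$ by at most $2\varepsilon$ at $\theta^*$. Up to a constant, this upper bound is $\sum_a\bar x_a\Phi_a(\theta_a)$, where

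$$\Phi_a(\theta_a)=\sum_j\left(\hat\pi_je^{\theta_{ja}}-w_{ja}\theta_{ja}\right).$$

*The algorithm.* Try each $m$ up to the bound above. Put $t=\varepsilon/(m\rho)$ and sample $s$ rows independently and uniformly, with $s$ given below. For every labeling of the sample and every grid choice of $(f_j,\lambda^j,\hat\pi_j)_{j\le m}$, do the following.

1. Estimate $w_{ja}$ by its sample mean $\hat w_{ja}$.
2. For each state, choose the grid point $Y_a\in[-1,1]^K$ that minimizes $\sum_j(\hat\pi_je^{\theta_{ja}}-\hat w_{ja}\theta_{ja}+t|\theta_{ja}|)$. Here $\theta_{ja}=-f_j-\lambda^j\cdot Y_a-\log\bar x_a$.
3. Normalize the $m$ resulting distributions, and assign each $x^{(\alpha)}$ to the best one.

Return the candidate with the lowest $C$. Every candidate has the form of Eq. 1.

*Accuracy.* Consider the candidate with the correct labels and grid values, and let $\hat\theta$ be its output in step 2. Let $e_a=\max_j|\hat w_{ja}-w_{ja}|$. Minimality in step 2 gives

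$$\Phi_a(\hat\theta_a)\le\Phi_a(\theta_a^*)+2t\|\theta^*_a\|_1+(e_a-t)_+\left(\|\theta^*_a\|_1+\|\hat\theta_a\|_1\right).$$

Averaged with weights $\bar x_a$, the middle term is at most $4tm\rho=4\varepsilon$.

For the last term, Hoeffding's inequality gives $\mathbb E(e_a-t)_+\le2m\kappa e^{-2st^2/\kappa^2}$. Every grid point satisfies $\|\theta_a\|_1\le m((K+1)B+|\log\bar x_a|)$. The weighted average of the last term therefore has expectation at most $\varepsilon$ when

$$s=\left\lceil\frac{\kappa^2}{2t^2}\log\frac{4m^2\kappa((K+1)B+\log d)}\varepsilon\right\rceil.$$

By Markov's inequality, it is at most $3\varepsilon$ with probability at least $2/3$. Step 3 cannot raise the cost, so $C\le C_K+O(\varepsilon)$.

*Running time.* Let $A$ stand for integers of size $(2\kappa/(\eta\varepsilon))^{O(K)}$. We have $m\le A$, $B\le A\log^2(16d)$ and $s\le A\log\log(16d)$. The numbers of labelings and of grid choices are thus at most $(\log16d)^A$, and the total work is at most $(\log16d)^ANd$. The inequality $y^A\le A!\,e^y$ gives Eq. 13. ∎

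## A6. Proof of Theorem 4

Let $p=K+1$. Constants in this appendix may depend on $K$.

*A coloring problem.* There are $n$ free states and $p$ terminals $T_0,\dots,T_K$, where $T_i$ has color $i$. A constraint is a set of $p$ states, and it is satisfied when it misses some color. These are the "no-rainbow" constraints discussed in [18]. We claim that for some $\gamma>0$ it is NP-hard to distinguish satisfiable instances from those in which every coloring violates at least a fraction $\gamma$ of the constraints.

We reduce from set splitting. Given triples of Boolean variables, it is NP-hard to distinguish the case in which some assignment leaves no triple constant from the case in which every assignment leaves a fixed positive fraction constant [19].

For each variable $v$, create states $v_0,\dots,v_4$. Restrict $v_i$ to the colors $i$ and $i+1$ modulo 3, read as the bits 0 and 1. A color is forbidden at a state by the constraint consisting of that state and the terminals of all other colors. Each three-element set below is completed to a constraint by adding $T_3,\dots,T_K$.

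* For $0\le i\le3$, use $\{v_i,v_{i+1},T_{i+2}\}$ and $\{v_i,v_{i+1},T_i\}$, with terminal indices modulo 3. They forbid the bit pairs $00$ and $11$ respectively. Hence $v_0,v_2,v_4$ carry the same bit.
* For a triple $(u,v,w)$, use $\{u_0,v_4,w_2\}$. It shows all three colors exactly when the three bits agree.

With each triple, list its own constraint and copies of the auxiliary constraints of its three variables. These groups have the same constant size. Reading $v$ from $v_0$, a fully satisfied group gives a non-constant triple. Conversely, an assignment with no constant triple extends to a satisfying coloring. This proves the claim.

*The data.* Add $D=n^J$ bulk states, for a constant integer $J\ge2$, and put $\Lambda=\log D$. We may assume that $n$ is large. There are two types of distribution.

* Anchor $i$ gives mass $1/p$ to each terminal other than $T_i$, and spreads the remaining $1/p$ uniformly over the bulk.
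* Each constraint gives the uniform distribution on its $p$ states.

Repeat distributions so that the constraints have total weight $1/\lceil\Lambda\rceil$ and the $p$ anchors share the rest equally. The instance has polynomial size.

*Satisfiable instances have low cost.* Represent the extensive variables as points of the $K$-dimensional plane $\{y\in\mathbb R^p:\sum_iy_i=1\}$. Put $T_j$ at the vertex $e_j$ and the bulk at the center $o$. Put a free state of color $j$ at $(1-2/J)e_j+(2/J)o$.

Consider $Q_i\propto\exp(-p\Lambda y_i)$. Before normalization, each terminal other than $T_i$ has weight one, and so does the bulk in total. A free state has weight at most $n^{-2}$, with equality if its color is not $i$. The partition function is at most $p+2/n$.

Anchor $i$, fitted by $Q_i$, costs at most $1/n$. A constraint missing color $i$, fitted by $Q_i$, costs at most $2\log n+1$. Hence $C_K\le1/n+3/J$.

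*Low cost forces a simplex.* Suppose a fit has cost at most a sufficiently small constant $\varepsilon$. Replace the vectors $Y_a$ of the bulk states by their mean. By Jensen's inequality, this does not raise the cost. We may also fit all copies of anchor $i$ by the same distribution $q^i$.

Set $z_i(a)=\log(p\,q^i_a)\le\log p$. Each anchor has weight at least $1/(2p)$, so its divergence is at most $2p\varepsilon$. For small $\varepsilon$, Pinsker's inequality gives

$$|z_i(T_j)|\le\frac1{4p}\quad(i\ne j),\qquad z_j(T_j)\le-1,\qquad|z_i(\text{bulk})+\Lambda|\le\frac1{4p}.$$

The vector $z(a)\in\mathbb R^{K+1}$ is an affine function of $Y_a\in\mathbb R^K$. All these vectors therefore lie on a hyperplane $\omega\cdot z=-c$. Scale it so that $\max_i\omega_i=\|\omega\|_\infty=1$.

Evaluating at $T_j$ shows that $\omega_j|z_j(T_j)|$ is within $1/4$ of $c$. An index with $\omega_j=1$ gives $c\ge3/4$, and then every $\omega_j$ is positive. Evaluating at the bulk now gives $c\ge\Lambda/2$.

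The affine functions $\hat y_i=-\omega_iz_i/c$ sum to one and are at least $-O(1/\Lambda)$ at every state. In particular they are bounded. Moreover, $\hat y(T_j)=e_j+O(1/\Lambda)$. So the $K+1$ terminals are affinely independent, and the barycentric coordinates $y$ relative to them satisfy

$$y_i(a)=\hat y_i(a)+O(1/\Lambda)\ge-O(1/\Lambda)\qquad\text{for every state }a.$$

*Violated constraints are expensive.* Color each state by its largest barycentric coordinate, which is at least $1/p$. If a constraint contains every color, the mean position of its states has all coordinates at least $1/(2p^2)$. The bulk has all coordinates at most 2. That mean position is therefore a convex combination of the terminals and the bulk point, with weight $1/(4p^2)$ on the bulk.

In any Gibbs-Boltzmann distribution, $\log q_a$ is affine in $Y_a$. It is at most zero at each terminal. It is at most $-\Lambda$ at the bulk point, because $D$ states share that point. The violated constraint thus costs at least $\Lambda/(4p^2)-\log p$.

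If every coloring violates a fraction $\gamma$ of the constraints, the total cost is at least $\gamma/(8p^2)$ for large $n$. For such instances, $C_K\ge\min(\varepsilon,\gamma/(8p^2))$. Call this constant $2\varepsilon_K$. It does not depend on $J$.

*Making the data positive.* Replace each $x^{(\alpha)}$ by $(1-\eta_0)x^{(\alpha)}+\eta_0\bar x$, with $\eta_0=\lceil\Lambda\rceil^{-2}\ge(1+\log d)^{-2}$. The mean distribution is unchanged, so $\eta\ge\eta_0$.

In the satisfiable case, $-\log Q_i=O(\Lambda)$ at every state. By convexity, the cost rises by at most $O(1/\Lambda)$.

In the other case, we use the fact that the entropy of a mixture exceeds the mean entropy by at most the binary entropy $H_2(\eta_0)$. The new cost of any fit is then at least $(1-\eta_0)C-H_2(\eta_0)$, which is at least $\varepsilon_K$ for large $n$. Taking $J>6/\delta$ completes the proof. ∎
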